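\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Mb}{\overline{M}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathsf{S}}
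\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\fb}{fb}
\DeclareMathOperator{\Hol}{Hol}

\title{Yang--Mills connections on conformally compact manifolds:\\ critical boundary data and degenerate solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem at infinity for the Yang--Mills equation on a conformally compact manifold of dimension at least four. Usula showed that the boundary value of a nondegenerate solution can be perturbed by any $1$-form that is small in $C^{3,\alpha}$. We prove that the perturbation need only be small as an operator $H^{1/2}\to H^{-1/2}$. For bundles of rank at least two, we determine all Sobolev and Besov norms for which the theorem holds. We also drop nondegeneracy, and identify the exact obstruction to integrating all infinitesimal deformations.
\end{abstract}

\section{Introduction}

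Let $\Mb^{n+1}$ be a compact, connected, oriented manifold with interior $M$ and boundary $X$, where $n\ge3$. A metric $g$ on $M$ is \emph{conformally compact} if $\rho^2g$ extends to a smooth metric on $\Mb$, for a boundary defining function $\rho$. Given a Hermitian bundle $\Eb\to\Mb$ of rank $r$, the Dirichlet problem at infinity asks for a Hermitian connection $B$ with prescribed restriction to $X$ that solves the \emph{Yang--Mills equation}
\[
d_B^*F_B=0 .
\]

The corresponding problem for Einstein metrics was solved near the hyperbolic metric by Graham and Lee \cite{GL}, and near nondegenerate metrics by Biquard \cite{Biq} and Lee \cite{Lee}. Witten \cite{Wit} expected a Yang--Mills analogue, and Usula \cite{Usu} proved it. Let $A$ be a Yang--Mills connection, smooth on $\Mb$, and let $J$ be the linearization of the equation at $A$. Call $A$ \emph{nondegenerate} if $L=J+d_Ad_A^*$ has no $L^2$ kernel. Usula's theorem says that $A_{|X}+\gamma$ then has a Yang--Mills extension, locally unique modulo gauge, whenever $\gamma$ is small in $C^{k,\alpha}$ with $k\geq3$.

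This paper determines how far the smallness and nondegeneracy hypotheses can be relaxed. A connection on $X$ is a first order operator, so we may measure $\gamma$ by the operator norm
\[
\|\gamma\|_{\cB}=\|\gamma\|_{H^{1/2}(X;\Eb)\to H^{-1/2}(X;T^*X\otimes\Eb)} .
\]
Let $\cB$ be the space of distributional $\mathfrak u(\Eb)$-valued $1$-forms on $X$ for which this is finite. Precise versions of the next three statements are Theorems \ref{thm:main}, \ref{thm:range} and \ref{thm:deg}.

\begin{thmA}
Let $A$ be nondegenerate. For every $\gamma$ sufficiently small in $\cB$ there is a Yang--Mills connection $B$, smooth in $M$, with boundary value $A_{|X}+\gamma$. It depends analytically on $\gamma$ and is unique modulo gauge near $A$. If $\gamma$ also lies in $C^{k,\alpha}$, $k\ge2$, with arbitrarily large norm, then $B$ has the same boundary regularity as the solutions of \cite{Usu}.
\end{thmA}

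By duality and interpolation, $\|\gamma\|_\cB$ is controlled by the norm of $\gamma:H^{s,p}\to H^{s-1,p}$, for any $s\in\mathbb R$ and $1<p<\infty$. It is therefore the weakest of these operator norms. It allows data that are small in $L^n$, or in $C^s$ for any $s>-1/2$. By Kato's inequality, it also allows singularities $|\gamma|\le\varepsilon/\operatorname{dist}(\cdot,\Sigma)$ along a submanifold $\Sigma\subset X$ of codimension two. On the classical scales nothing more is true.

\begin{thmB}
Let $A$ be nondegenerate and $r\ge2$. The perturbation theorem holds with smallness measured in $H^{s,p}(X)$ if and only if
\[
s\ge\max\Big(\frac np-1,\,-\frac12\Big).
\]
It holds in the Besov space $B^s_{p,q}(X)$ if and only if this inequality holds and, when $s=-\frac12$, also $q\le2$.
\end{thmB}

To treat degenerate connections, let $\mathfrak z$ be the sheaf of $A$-parallel sections of $\mathfrak{su}(\Eb)$. We will see that it is a local system.

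\begin{thmC}
Let $A$ be any smooth Yang--Mills connection. The moduli space is a Banach manifold near $A$, with tangent space consisting of all infinitesimal deformations, if and only if $H^1(\Mb,X;\mathfrak z)=0$. In that case the boundary map is Fredholm of index $\dim H^1(\Mb,X;\mathbb R)$, and every small $\gamma\in\cB$ is attained modulo a fixed finite-dimensional space of smooth forms.
\end{thmC}

The condition holds for every $A$ when $X$ is connected and $\pi_1(X)\to\pi_1(\Mb)$ is onto, and on every $\Mb$ when $\mathfrak z=0$. For the case considered by Witten, Theorem A and Corollary \ref{cor:iff} give the following.

\begin{cor*}
Let $A$ be the trivial connection on $\Mb\times\mathbb C^r$. If $H^1(\Mb,X;\mathbb R)=0$, every $\gamma$ small in $\cB$ has a Yang--Mills extension, analytic in $\gamma$. If $H^1(\Mb,X;\mathbb R)\neq0$ and $r\ge2$, there is no solution map through $A$ that is differentiable at $\gamma=0$.
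\end{cor*}

Since \cite{Usu}, de Lima \cite{dL} has coupled the perturbation theorem to the Einstein equation, again with $k\ge3$, and Gover, Latini, Waldron and Zhang \cite{GLWZ} have studied the formal asymptotics. When $n=3$, conformal invariance gives an ordinary Dirichlet problem. Marini \cite{Mar} treated it variationally, and Berchenko-Kogan \cite{BK} solved it on the ball for data small in $H^{1/2}$, which is the point $(n,s,p)=(3,\frac12,2)$ of Theorem B.

The proof of Theorem A combines Mazzeo's Green kernels with the form boundedness theory of Maz'ya and Verbitsky \cite{MV95,MV02}. Passing from $H^{1/2}$ to $H^1$ in one more dimension is their idea \cite{MV04}. The choice of norms is inspired by \cite{HMV,KT}. The failure at $s=-\frac12$ comes from the L\'evy area effect of \cite{Lyo}; see \cite{Che} for a related phenomenon in the Yang--Mills heat flow. The sufficiency in Theorem C is modelled on Anderson's theorem for Einstein metrics \cite{And}, and the necessity uses a quadratic obstruction of the kind studied in \cite{AMM}. Our results are local near $A$. We do not claim that $\|\cdot\|_\cB$ is the weakest possible among all norms.

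Section \ref{sec:back} contains the kernel and potential estimates. Section \ref{sec:ym} develops the linear theory and the gauge fixing, and then proves the three theorems in order.

\section{Geometric and analytic background}\label{sec:back}

\subsection{Conformally compact manifolds}

Choose a smooth metric $\bar g$ on $\Mb$ conformal to $g$, and a boundary defining function $\rho$ equal to the $\bar g$-distance from $X$ near $X$. Then
\[
g=(\kappa\rho)^{-2}\bar g,\qquad \bar g=d\rho^2+h_\rho\ \text{ on a collar},
\]
with $\kappa$ smooth and positive on $\Mb$. We do not assume that $g$ is asymptotically hyperbolic. The volume measures of $g$ and $\bar g$ are $dv$ and $d\bar v$. Unless stated otherwise, norms and integrals on $M$ use $g$, and those on $X$ use $h_0$. Put
\[
D(x,y)=d_{\bar g}(x,y)+\rho(x)+\rho(y),\qquad \chi_t=\chi(\rho/t),
\]
where $\chi$ is a cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Fix $\alpha\in(0,1)$. As in \cite{Usu}, $C_0^{k,\alpha}$ denotes the H\"older space of the complete metric $g$.

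The smooth Yang--Mills connection $A$ is fixed throughout. On the collar we identify the fibres of $\Eb$ by parallel transport along $\partial_\rho$. For a form $\gamma$ on $X$, let $e(\gamma)$ be its $\rho$-independent extension, cut off away from $X$. For a $1$-form $a$ on $M$, let $a_t$ be its pullback to $\{\rho=t\}\cong X$. Its \emph{boundary value} is the distributional limit $a_{|X}=\lim_{t\to0}a_t$, if this exists.

\subsection{Green kernels}

Let $P$ be one of the following operators:
\begin{itemize}
\item $\Delta_A=d_A^*d_A$ on endomorphisms of $\Eb$, or the scalar Laplacian; in this case put $\nu=n$;
\item $L+V$ on $\mathfrak u(\Eb)$-valued $1$-forms, with $V\in C_c^\infty(M;\mathbb R)$; in this case put $\nu=n-1$.
\end{itemize}
Write $1$-forms in the frame $d\rho/\rho,\ dx^i/\rho$. Near $X$,
\begin{equation}\label{eq:ind}
\kappa^{-2}P=I(\rho\partial_\rho)+\rho R_0+\sum_i(\rho\partial_{x^i})R_i ,
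\end{equation}
where $R_0$ and $R_i$ are polynomials in $\rho\partial_\rho,\rho\partial_x$ with smooth coefficients, of degrees $2$ and $1$. The factors $\rho\partial_{x^i}$ may equally be placed on the right. The indicial polynomial $I(s)$ is $s(n-s)$ on $0$-forms and on the normal component, and $(s-1)(n-1-s)$ on the tangential components.

The normal operators of $P$ are positive multiples of direct sums of hyperbolic Hodge Laplacians, and are invertible on $L^2$; see \cite{MazH} and \cite[\S3.1]{Usu}. Thus the following result applies \cite[Theorem 6.1 and \S7]{MazE}. A detailed construction is also given in \cite{Hin}.

\begin{thm}[Mazzeo]\label{thm:maz}
The operator $P$ is Fredholm of index zero from $H^2(M,g)$ to $L^2$, and from $\rho^\delta C_0^{k+2,\alpha}$ to $\rho^\delta C_0^{k,\alpha}$ for $n-\nu<\delta<\nu$, always with the same kernel. Every $\psi\in L^2$ with $P\psi\in C_c^\infty$ is polyhomogeneous. If $P$ is invertible, the Schwartz kernel $G$ of its inverse is, away from the lifted diagonal, polyhomogeneous on the blow-up of $\Mb\times\Mb$ along the diagonal of $X$.
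\end{thm}

The operator $\Delta_A$ is always invertible, by the maximum principle. Let $\cT$ be the space of $1$-forms
\[
\psi\in\rho^{n-2}e(\psi_0)+\rho^{n-1/4}C_0^{2,\alpha},\qquad\psi_0\text{ smooth on }X,
\]
and define their \emph{Neumann data} by $N\psi=(n-2)\kappa^{3-n}\psi_0$. The remainder terms in \eqref{eq:ind} raise the exponents of an expansion by one. Consequently $L\psi=O(\rho^{n-1/4})$ for $\psi\in\cT$. For the same reason, an $L^2$ solution of $(L+V)\psi\in C_c^\infty$ belongs to $\cT$: its terms of order less than $n$ are annihilated by $I(\rho\partial_\rho)$, and the root $n-1$ is simple.

\begin{lem}\label{lem:green}
If $P$ is invertible, then
\[
|G(x,y)|\le C\big(\rho(x)\rho(y)/D(x,y)^2\big)^{\nu}\qquad\text{for }d_g(x,y)\ge1 .
\]
For $P=L+V$, the kernel $K(x,\cdot)=N(G(\cdot,x))$ satisfies, for $y\in X$,
\begin{equation}\label{eq:K}
|K(x,y)|+D|\nabla_yK(x,y)|\le C\rho(x)^{n-1}D^{2-2n}.
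\end{equation}
\end{lem}

\begin{proof}
The three faces of the blow-up have defining functions comparable to $D$, $\rho(x)/D$ and $\rho(y)/D$. Boundedness on $L^2$ and interior estimates show that $G$ is bounded where $d_g\ge1$. So its expansion at the first face has no unbounded term. With one variable fixed, $G$ is an $L^2$ solution near $X$ in the other. By \eqref{eq:ind}, its expansions at the other two faces begin at order at least $\nu$, with no logarithm at order $\nu$. Polyhomogeneity now gives the stated bound for $G$, and for its derivatives along vector fields tangent to the faces. These control $D\partial_{y^i}$. Taking the coefficient of $\rho(y)^{n-1}$ gives \eqref{eq:K}.
\end{proof}

\subsection{Form bounded distributions}

For a distribution $\sigma$ on $\mathbb R^{n+1}$, put $\fb(\sigma)=\sup|\langle\sigma,\phi^2\rangle|$, taken over test functions with $\|\phi\|_{H^1}\le1$. Let $I_1\mu=|x|^{-n}*\mu$, and let $\mathsf M$ be the Hardy--Littlewood maximal operator. The next three estimates are \cite[Theorem 2.1 and Lemma 3.1]{MV95} and \cite[Theorem I]{MV02}. For distributions supported in a fixed ball, the homogeneous and inhomogeneous form bounds are equivalent.

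\begin{thm}[Maz'ya--Verbitsky]\label{thm:mv}
Let a measure $\mu\ge0$, a function $f$ and a distribution $\sigma$ be supported in a fixed ball. Then
\[
\fb\big((I_1\mu)^2\big)\le C\fb(\mu)^2,\qquad\fb\big((\mathsf Mf)^2\big)\le C\fb(f^2).
\]
If $\fb(\sigma)<\infty$, then $\sigma=\operatorname{div}\Gamma$ with $\fb(|\Gamma|^2)\le C\fb(\sigma)^2$.
\end{thm}

For $f\ge0$ on $M$, define
\[
\cC(f)=\sup_{\|\phi\|_{H^1(\Mb,\bar g)}\le1}\int f\phi^2\rho^{-2}\,d\bar v,\qquad \cC^*(f)=\sup f+\cC(f),
\]
\[
\sS f(x)=\int\frac{\rho(x)^{n-1}f(y)}{D^{2n-2}\rho(y)^2}\,d\bar v(y),\qquad
\sT f(x)=\int\frac{\rho(x)^{n-1}f(y)}{D^{2n-1}\rho(y)}\,d\bar v(y).
\]
Note that $\sT f\le\sS f$.

Using local orthonormal frames and a quadratic partition of unity, choose finitely many smooth sections $\theta_i$ of $T^*X\otimes\mathfrak u(\Eb)$, each supported in a chart, such that $\gamma=\sum\gamma_i\theta_i$ for every $\gamma$. Here $\gamma_i$ is the pointwise inner product of $\gamma$ with $\theta_i$. By polarization and the trace theorem,
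\begin{equation}\label{eq:B}
\|\gamma\|_\cB\asymp\max_i\sup_{\|\phi\|_{H^{1/2}(X)}\le1}|\langle\gamma_i,\phi^2\rangle|
\asymp\max_i\sup_{\|\phi\|_{H^1(\Mb)}\le1}|\langle\gamma_i,\phi^2_{|X}\rangle| .
\end{equation}

\begin{lem}\label{lem:pot}
\begin{enumerate}
\item For $f\ge0$,
\[
\cC^*\big((\sS f)^2\big)\le C\cC(f)^2,\qquad\cC^*\big((\sT f)^2\big)\le C\cC(f^2),\qquad\sS(\rho f)\le C\rho\,\cC(f^2)^{1/2}.
\]
\item For $\gamma\in\cB$ and $K$ satisfying \eqref{eq:K}, there is $w\ge0$ with $\cC(w^2)\le C\|\gamma\|_\cB^2$ and $|\langle\gamma,K(x,\cdot)\rangle|\le\sT w(x)$ for all $x\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be a $\bar g$-ball of radius $R$. Testing with a cutoff of $U$ and using Cauchy--Schwarz gives
\[
\int_Uf\rho^{-2}d\bar v\le C\cC(f)R^{n-1},\qquad\int_Uf\rho^{-1}d\bar v\le C\cC(f^2)^{1/2}R^n .
\]
Sum over the regions $D\asymp2^j\rho(x)$, $j\ge0$. This bounds $\sup\sS f$ and $\sup\sT f$ by means of the series $\sum2^{-j(n-1)}$, and $\rho^{-1}\sS(\rho f)$ by means of $\sum2^{-j(n-2)}$.

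For the remaining bounds, a partition of unity lets us assume that $f$ is supported in a compact part of a chart. Away from its support, $\sS f/\rho\le C\cC(f)$ and $\sT f/\rho\le C\cC(f^2)^{1/2}$. In the chart, $\rho(x)\le D$ and the same dyadic decomposition give
\[
\sS f/\rho\le CI_1(f\rho^{-2}),\qquad\sT f/\rho\le C\sum_j2^{-j(n-2)}\,\mathsf M(f/\rho).
\]
Theorem \ref{thm:mv} and the extension theorem for $H^1$ complete (1).

For (2), work in a chart containing the support of $\gamma_i$. By \eqref{eq:B} and Theorem \ref{thm:mv}, we have $\gamma_i\otimes\delta_0=\operatorname{div}\Gamma$ on $\mathbb R^n\times\mathbb R$, with $\fb(|\Gamma|^2)\le C\|\gamma\|_\cB^2$. Let $k$ be a component of $K(x,\cdot)$, cut off outside the support of $\gamma_i$. Extend it as $k(y)\eta(t/\tilde D(y))$, where $\eta$ is a cutoff near $0$ and $\tilde D\asymp D(x,\cdot)$ is smooth with uniformly bounded gradient. The gradient of the extension is at most $C\rho(x)^{n-1}D(x,(y,|t|))^{1-2n}$. Integrate by parts, and take for $w$ the sum over $i$ of the functions $C\rho\,(|\Gamma(y,\rho)|+|\Gamma(y,-\rho)|)$, restricted to the charts.
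\end{proof}

\section{Yang--Mills connections}\label{sec:ym}

\subsection{Analytic preliminaries}

For a section $a$ over $M$, let $[a]_k(x)$ be its $C^{k,\alpha}$ norm on the unit $g$-ball about $x$. Define Banach spaces $Y^k$ and $Z$ by the norms
\[
\|a\|_{Y^k}=\cC^*\big([a]_k^2\big)^{1/2},\qquad\|f\|_Z=\cC^*\big([f]_0\big).
\]
The products $Y^k\times Y^k\to Y^k$ and $Y^0\times Y^0\to Z$ are bounded. The trace inequality on the level sets of $\rho$ gives $\rho^\delta C_0^{k,\alpha}\subset Y^k$ for $\delta>\frac12$, and $\rho^\delta C_0^{0,\alpha}\subset Z$ for $\delta>1$. Taking $\phi=1$ shows that
\begin{equation}\label{eq:int}
\int[a]_k^2\rho^{-2}d\bar v<\infty\quad(a\in Y^k),\qquad\int[f]_0\rho^{-2}d\bar v<\infty\quad(f\in Z).
\end{equation}

\begin{lem}\label{lem:lap}
\begin{enumerate}
\item If $B$ is any smooth Hermitian connection over $M$, $u\in Y^0$ and $\Delta_Bu=0$, then $u=0$.
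\item $\Delta_A:Y^{k+2}\to Y^k$ is an isomorphism.
\item If $L+V$ is invertible, its Green kernel defines a bounded right inverse $G:Z\to Y^2$, and $[Gf]_2\le C\,\sS[f]_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h\in\rho^{n-1}C_0^{2,\alpha}$ solve $\Delta h=\rho^{n-1}$. It is positive by the maximum principle. Since $\Delta|u|^2\le0$ and $\rho^{n-1}dv\asymp\rho^{-2}d\bar v$, dominated convergence gives
\[
0\ge\int|u|^2\Delta(\chi_th)\,dv\longrightarrow\int|u|^2\rho^{n-1}dv .
\]
This proves (1).

A covering argument bounds the $C^{k,\alpha}$ norm of $f$ on the $g$-ball of radius $3$ about $x$ by $C\int_{d_g(x,\cdot)<4}[f]_k\,dv$, and hence by $C\,\sT[f]_k(x)$. The part of $f$ within distance $1$ of $x$ contributes at most $C[f]_0(x)$ to $Gf(x)$, by $L^2$ boundedness and interior estimates. By Lemma \ref{lem:green}, the rest contributes at most $C\,\sT|f|(x)$ if $\nu=n$, and at most $C\,\sS|f|(x)$ if $\nu=n-1$. Thus $G(\chi_tf)\to Gf$ locally uniformly, and $PGf=f$. The functions $\sS[f]_0$ and $\sT[f]_k$ vary by bounded factors on unit balls. Schauder estimates therefore give $[Gf]_{k+2}\le C\,\sT[f]_k$ in case (2), and $[Gf]_2\le C\,\sS[f]_0$ in case (3). Now apply Lemma \ref{lem:pot} and (1).
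\end{proof}

Let $\cD$ be the space of $1$-forms $a\in Y^2$ with $La\in Z$, with the graph norm.

\begin{lem}\label{lem:bv}
Every $a\in\cD$ has a boundary value, and $\|a_{|X}\|_\cB\le C\|a\|_\cD$. For $\psi\in\cT$,
\begin{equation}\label{eq:gf}
\int\big(\langle a,L\psi\rangle-\langle La,\psi\rangle\big)\,dv=\langle a_{|X},N\psi\rangle .
\end{equation}
\end{lem}

\begin{proof}
For a smooth form $\theta$ on $X$, put $y(t)=\langle a_t,\theta\rangle$. Pair the tangential part of \eqref{eq:ind} with $\theta$, and integrate the factors $\partial_{x^i}$ by parts. This gives
\[
|ty''-(n-3)y'|\le C_\theta\int_X\big(t^{-2}|La|+t^{-1}[a]_2\big)(t,\cdot).
\]
The right side is integrable in $t$ by \eqref{eq:int}. Hence $z=(n-2)y-ty'$ has a limit $z_0$ at $t=0$. Integrating $(t^{2-n}y)'=-t^{1-n}z$ shows that $y\to z_0/(n-2)$. So $a_{|X}$ exists.

By \eqref{eq:int} and Cauchy--Schwarz, $|a|\rho^{n-1/4}$ and $|La|\rho^{n-1}$ are $dv$-integrable. The left side of \eqref{eq:gf} is thus the limit of $-\int\langle a,[L,\chi_t]\psi\rangle\,dv$. On $t\le\rho\le2t$,
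\[
-[L,\chi_t]\psi=\kappa^2\rho^{n-1}k_t(\rho)\psi_0+O(\rho^{n-1/4}),\qquad k_t=\partial_\rho\big(\rho^{3-n}\partial_\rho(\chi_t\rho^{n-2})\big).
\]
The integral therefore equals $\int k_t(s)\langle a_s,\kappa^{3-n}\psi_0\rangle\,ds+o(1)$. The functions $k_t$ are bounded in $L^1$ and have integral $n-2$, which proves \eqref{eq:gf}.

Finally, choose $\psi=\rho^{n-2}e(\psi_0)$ with $N\psi=\theta_i$, so that $L\psi=O(\rho^n)$. For $\zeta\in C^\infty(\Mb)$ we have
\[
L(\zeta\psi)=\zeta L\psi-2\nabla_{\nabla\zeta}\psi+(\Delta\zeta)\psi .
\]
Apply \eqref{eq:gf} to $\zeta\psi$ and integrate the last term by parts. The cutoff error tends to zero because $|a|\rho^n$ is integrable. We obtain
\[
|\langle a_{|X},\zeta\theta_i\rangle|\le C\int\Big([a]_1\rho^{-1}\big(|\zeta|+|d\zeta|_{\bar g}\big)+|La|\rho^{-2}|\zeta|\Big)d\bar v .
\]
For $\zeta=\phi^2$, this is at most $C\|a\|_\cD\|\phi\|_{H^1}^2$. The bound follows from \eqref{eq:B}.
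\end{proof}

Let $\cH\subset\cT$ be the $L^2$ kernel of $L$. If $\cH=0$, put $V=0$. Otherwise take $V=\tau\chi_t$, with $t$ so small that $\int\chi_t|b|^2$ is positive definite on $\cH$. First order perturbation of the isolated eigenvalue $0$ shows that $\tilde L=L+V$ is invertible for small $\tau>0$. From now on $G$ and $K$ refer to $\tilde L$, and we put
\[
\cP\gamma(x)=\langle\gamma,K(x,\cdot)\rangle .
\]

\begin{prop}\label{prop:lin}
The map $\cD\to\cB\oplus Z$, $a\mapsto(a_{|X},\tilde La)$, is an isomorphism, with inverse $(\gamma,f)\mapsto\cP\gamma+Gf$. The map $a\mapsto(a_{|X},La)$ is Fredholm of index zero. Its kernel is $\cH$, and its range consists of the pairs with
\begin{equation}\label{eq:range}
\langle\gamma,Nb\rangle+\int\langle f,b\rangle\,dv=0\qquad\text{for all }b\in\cH .
\end{equation}
If $\gamma\in C^{k,\alpha}$, $k\ge2$, then $\cP\gamma-e(\gamma)\in\rho^\delta C_0^{k,\alpha}$ for $1<\delta<2$.
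\end{prop}

\begin{proof}
For $\eta\in C_c^\infty$ we have $\int\langle\cP\gamma,\eta\rangle=\langle\gamma,NG\eta\rangle$. Replacing $\eta$ by $\tilde L\eta$ shows that $\tilde L\cP\gamma=0$. Lemma \ref{lem:pot} and interior estimates give $[\cP\gamma]_2\le C\,\sT w$, so $\cP:\cB\to\cD$ is bounded. Taking $\psi=G\eta$ in \eqref{eq:gf} gives
\begin{equation}\label{eq:rep}
a=\cP(a_{|X})+G\tilde La\qquad(a\in\cD).
\end{equation}

If $\gamma\in C^{k,\alpha}$, then $\tilde Le(\gamma)\in\rho^2C_0^{k-2,\alpha}$ by \eqref{eq:ind}. Theorem \ref{thm:maz} provides a solution of $\tilde La=0$ in $e(\gamma)+\rho^\delta C_0^{k,\alpha}$, and \eqref{eq:rep} identifies it with $\cP\gamma$. In particular $(\cP\gamma)_{|X}=\gamma$ for such $\gamma$.

For general $\gamma\in\cB$, mollify its components in the charts. This gives smooth forms $\gamma^j$, bounded in $\cB$ and converging to $\gamma$ as distributions. Then $\cP\gamma^j\to\cP\gamma$ pointwise, hence weakly in $L^2(\rho^{-2}d\bar v)$. For $\psi\in\cT$ it follows that
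\[
\langle\gamma,N\psi\rangle=\lim_j\int\langle\cP\gamma^j,\tilde L\psi\rangle=\int\langle\cP\gamma,\tilde L\psi\rangle=\langle(\cP\gamma)_{|X},N\psi\rangle .
\]
So $(\cP\gamma)_{|X}=\gamma$. Applying \eqref{eq:rep} to $Gf$ now gives $(Gf)_{|X}=0$, and the first assertion follows.

Multiplication by $V$ is compact from $\cD$ to $Z$, so the second map is Fredholm of index zero. An element of its kernel satisfies $a=GVa\in L^2$, so the kernel is $\cH$. The $\dim\cH$ independent conditions \eqref{eq:range} are necessary by \eqref{eq:gf}, and hence sufficient.
\end{proof}

\subsection{Gauge fixing}

Put $\cA=A+Y^2$. Let $\cG$ be the group of unitary gauge transformations $\Phi=1+v$ with $v\in Y^3$. It acts on $\cA$ by
\[
(A+a)\cdot\Phi=A+a+d_Av+f,\qquad f=v^*d_Av+\Phi^*[a,v]\in Z\cap Y^2 .
\]
This action preserves boundary values, whenever they exist. Indeed,
\[
\|f_t\|_{L^1(X)}\le C\int_{t/C<\rho<Ct}[f]_0\,\rho^{-2}d\bar v\longrightarrow0 .
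\]
Similarly $v(t,\cdot)\to0$ in $L^2(X)$, so $(d_Av)_{|X}=0$.

\begin{prop}\label{prop:slice}
For $B\in\cA$ near $A$ there is $\Phi\in\cG$, analytic in $B$ and equal to $1$ at $B=A$, with $d_A^*(B\cdot\Phi-A)=0$. Two connections near $A$ that satisfy this Coulomb condition are $\cG$-equivalent only if they are equal.
\end{prop}

\begin{proof}
The map $\cA\times Y^3\to Y^1$, $(B,u)\mapsto d_A^*(B\cdot\exp u-A)$, is analytic. Its derivative in $u$ at $(A,0)$ is the isomorphism $\Delta_A$, so the implicit function theorem gives $\Phi$. If $(A+a)\cdot(1+v)=A+a'$, then
\begin{equation}\label{eq:v}
d_Av=a'-a+va'-av .
\end{equation}
When $a$ and $a'$ are coclosed, applying $d_A^*$ gives $\|v\|_{Y^3}\le C(\|a\|_{Y^2}+\|a'\|_{Y^2})\|v\|_{Y^3}$. Thus $v=0$ if $a$ and $a'$ are small.
\end{proof}

Write
\[
d_{A+a}^*F_{A+a}+d_{A+a}d_A^*a=La+Q(a).
\]
Here $Q(a)$ is a sum of contracted brackets of the forms $[a,\nabla a]$ and $[a,[a,a]]$. It is a bounded polynomial map $Y^2\to Z$. Hence
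\[
\cS=\{a\in Y^2:La+Q(a)=0\}
\]
lies in $\cD$, and $Y^2$ and $\cD$ induce the same topology on it.

Elements of $\cS$ are smooth in $M$ by elliptic regularity. Applying $d_{A+a}^*$ to the equation gives $\Delta_{A+a}d_A^*a=0$, so $d_A^*a=0$ by Lemma \ref{lem:lap}. Thus $A+\cS$ is exactly the set of Yang--Mills connections in $\cA$ that are in Coulomb gauge. By Proposition \ref{prop:slice}, it is a local model at $A$ for the moduli space of Yang--Mills connections modulo $\cG$.

\subsection{A boundary value problem}

\begin{thm}\label{thm:main}
Suppose that $\cH=0$. There are $\varepsilon,\varepsilon',C>0$ and a real analytic map $\gamma\mapsto a(\gamma)\in\cD$, defined for $\|\gamma\|_\cB<\varepsilon$, with the following properties.
\begin{enumerate}
\item $A+a(\gamma)$ is a smooth Yang--Mills connection on $M$, $a(\gamma)_{|X}=\gamma$, and
\[
C^{-1}\|\gamma\|_\cB\le\|a(\gamma)\|_{Y^2}\le C\|\gamma\|_\cB .
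\]
\item If $A+a$ is Yang--Mills and $\|a\|_{Y^2}<\varepsilon'$, then $\gamma=a_{|X}$ exists, $\|\gamma\|_\cB<\varepsilon$, and $A+a$ is $\cG$-equivalent to $A+a(\gamma)$.
\item If $\|\gamma\|_\cB<\varepsilon$ and $\gamma\in C^{k,\alpha}$, $k\ge2$, then $a(\gamma)\in e(\gamma)+\rho^\delta C_0^{k,\alpha}$ for all $\delta\in(1,2)$.
\end{enumerate}
\end{thm}

\begin{proof}
The polynomial map $\cD\to\cB\oplus Z$, $a\mapsto(a_{|X},La+Q(a))$, has invertible derivative at $0$ by Proposition \ref{prop:lin}. Define $a(\gamma)$ as the local preimage of $(\gamma,0)$. Statements (1) and (2) follow from the inverse function theorem and the preceding subsection.

For (3), fix $a=a(\gamma)$. In each term of $Q(a)$, replace one undifferentiated factor $a$ by a variable $c$. This defines a linear operator $\Lambda$ with $\Lambda a=Q(a)$ and $[\Lambda c]_0\le C[a]_2[c]_0$. Then
\[
(1+G\Lambda)a=\cP\gamma,\qquad[G\Lambda c]_2\le C\,\sS\big([a]_2[c]_0\big).
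\]
By the first and third estimates of Lemma \ref{lem:pot}(1), $G\Lambda$ has norm at most $C\|a\|_{Y^2}$ both on $Y^2$ and on $\rho C_0^{2,\alpha}$. Decrease $\varepsilon$, and with it $\varepsilon'$, so that both norms are below $\frac12$. This choice does not involve the H\"older norm of $\gamma$.

Since $\cP\gamma\in\rho C_0^{2,\alpha}$, the Neumann series gives $a\in\rho C_0^{2,\alpha}$. Interior estimates then give $a\in\rho C_0^{m,\alpha}$ and $Q(a)\in\rho^2C_0^{m,\alpha}$ for all $m$. Apply Proposition \ref{prop:lin} and Theorem \ref{thm:maz} to $a=\cP\gamma-GQ(a)$.
\end{proof}

\begin{rem}
The spaces of connections in \cite{Usu} embed continuously in $\cA$. Suppose that $1+v\in\cG$ relates two elements of $A+e(\gamma)+\rho^\delta C_0^{k,\alpha}$. Integrating \eqref{eq:v} along $\partial_\rho$ gives $v=O(\rho^\delta)$, and \eqref{eq:v} then gives $v\in\rho^\delta C_0^{k+1,\alpha}$. So we also recover uniqueness modulo the gauge group of \cite{Usu}.
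\end{rem}

\subsection{The sharp range of boundary norms}

Fix $\delta\in(1,2)$. To make the negative results strong, we ask only for a weak, gauge invariant form of closeness to $A$, and not for uniqueness.

\begin{defn}
A norm on smooth boundary forms is \emph{admissible} if, for every sequence $\gamma_j\to0$ in that norm and all large $j$, there are Yang--Mills connections
\begin{equation}\label{eq:adm}
B_j\in A+e(\gamma_j)+\rho^\delta C_0^{2,\alpha}\quad\text{with}\quad|F_{B_j}|\le|F_A|+o(1)\ \text{ uniformly on }M .
\end{equation}
\end{defn}

\begin{thm}\label{thm:range}
Let $\cH=0$ and $r\ge2$, and put $s_p=\max(\frac np-1,-\frac12)$. For $1<p<\infty$, the norm of $H^{s,p}$ is admissible if and only if $s\ge s_p$. For $1\le p,q\le\infty$, the norm of $B^s_{p,q}$ is admissible if and only if $s\ge s_p$ and either $s>-\frac12$ or $q\le2$. In each admissible case the space embeds in $\cB$, so Theorem \ref{thm:main} applies to it.
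\end{thm}

The negative part rests on a holonomy bound. Fix a chart of $X$, and let $c_\lambda$ be the circle of small radius $\lambda$ about the origin in the $(x^1,x^2)$-plane.

\begin{lem}\label{lem:hol}
Let $B_j$ be Yang--Mills connections satisfying \eqref{eq:adm}. Suppose that $\omega_j=A_{|X}+\gamma_j$ satisfies $\sup_j\sup_X\lambda_j^2|F_{\omega_j}|<\infty$. Then
\[
\limsup_j|\Hol(\omega_j,c_{\lambda_j})-1|\le C_0\limsup_j\lambda_j^2 ,
\]
where $C_0$ depends only on $A$, the metrics and the chart.
\end{lem}

\begin{proof}
We first show that the finite numbers $m_j=\sup_M(\lambda_j/\rho)^\delta|F_{B_j}|$ are bounded. Suppose that $m_j\to\infty$ along a subsequence. Choose points $p_j$ where half the supremum is exceeded, and put
\[
\rho_j=\rho(p_j),\qquad\epsilon_j=m_j(\rho_j/\lambda_j)^\delta\le2|F_{B_j}(p_j)| .
\]
Since $|F_A|\le C\rho^2$, \eqref{eq:adm} gives first $\rho_j/\lambda_j\to0$ and then $\epsilon_j\to0$. Also $(\rho_j/\lambda_j)^2=o(\epsilon_j)$.

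On $X$, use normal coordinates and the radial gauge of $\omega_j$ centred below $p_j$. Extend the frame by $B_j$-parallel transport along $\partial_\rho$. This is a $C^1$ gauge change preserving the boundary value, because the normal coefficient of $B_j$ is $O(\rho^{\delta-1})$ and its tangential derivatives are $O(\rho^{\delta-2})$. Dilate the coordinates by $\rho_j^{-1}$, and call them $(x,t)$. The connection form $\beta_j$ has no $dt$ component, so $\partial_t\beta_j=F_j(\partial_t,\cdot)$, where $F_j$ is its curvature. In Euclidean norms,
\[
|F_j|\le C\epsilon_jt^{\delta-2},\qquad|F_j(0,1)|\ge\epsilon_j/C,\qquad|\beta_j|\le C(\rho_j/\lambda_j)^2|x|+C\epsilon_jt^{\delta-1}.
\]

The Bianchi and Yang--Mills equations bound $(d+d^*)F_j/\epsilon_j$ locally in $\{t>0\}$. By elliptic estimates, a subsequence of $F_j/\epsilon_j$ converges locally uniformly to some $F\ne0$, and $\beta_j/\epsilon_j$ converges weakly to some $\beta$. These limits satisfy
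\[
F=d\beta,\qquad\sum_\mu\partial_\mu(t^{3-n}F_{\mu\nu})=0,\qquad|\beta|\le Ct^{\delta-1}.
\]
The normal equation says that $\sum_i\partial_i\beta_i$ is independent of $t$. Letting $t\to0$ shows that it vanishes. Each real component $u$ of $\beta$ therefore solves
\[
\partial_t^2u-(n-3)t^{-1}\partial_tu+\sum_i\partial_i^2u=0 .
\]
Suppose that $\sup t^{1-\delta}|u|>0$. After translating, dilating, renormalizing and passing to a limit, we may assume that the supremum is attained. But the operator above sends $t^{\delta-1}$ to $(\delta-1)(\delta+1-n)t^{\delta-3}<0$, which contradicts the maximum principle. Thus $\beta=0$, contrary to $F\ne0$. So $m_j$ is bounded.

The holonomy around the boundary of a disc differs from $1$ by at most the integral of the norm of the curvature over the disc. Span $c_{\lambda_j}$ by the vertical cylinder of height $\tau\lambda_j$ together with its horizontal lid. The cylinder contributes $O(\tau^{\delta-1})$, since $m_j$ is bounded. The lid contributes at most $C_0\lambda_j^2+o(1)\tau^{-2}$, by \eqref{eq:adm}. Let $j\to\infty$ and then $\tau\to0$.
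\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
\emph{Embeddings.} The fractional Leibniz rule and the Sobolev inequality give
\[
\|\phi^2\|_{H^{1/2,\,2n/(2n-1)}}\le C\|\phi\|_{H^{1/2}}\|\phi\|_{L^{2n/(n-1)}}\le C\|\phi\|^2_{H^{1/2}} .
\]
By \eqref{eq:B}, $H^{-1/2,2n}\subset\cB$. This space contains $H^{s,p}$ for $s\ge s_p$, and $B^{-1/2}_{p,q}$ for $p\ge2n$ and $q\le2$.

If $s\ge s_p$ and $s>-\frac12$, then $B^s_{p,q}\subset B^{-\sigma}_{\ell,\infty}$, with $\sigma<\frac12$ close to $\frac12$ and $\ell=n/(1-\sigma)$. Let $\phi_j$ be the Littlewood--Paley pieces of $\phi$ in a chart, and put $1/m=1/2-1/\ell$. By Bernstein's inequality,
\[
\|\phi_j\|_{L^2}\le2^{-j/2}c_j,\qquad\|\phi_{\le j}+\phi_{<j}\|_{L^m}\le2^{j(1/2-\sigma)}c_j',
\]
where both sequences $c,c'$ have square sum at most $C\|\phi\|^2_{H^{1/2}}$. In $\phi^2=\sum\phi_j(\phi_{\le j}+\phi_{<j})$, the $j$-th term has frequencies $O(2^j)$ and $L^{\ell'}$ norm at most $2^{-j\sigma}c_jc_j'$. As $\sigma>0$, we get $\|\phi^2\|_{B^\sigma_{\ell',1}}\le C\|\phi\|_{H^{1/2}}^2$. Hence $B^{-\sigma}_{\ell,\infty}\subset\cB$. In all these cases admissibility follows from Theorem \ref{thm:main}.

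\emph{Oscillation.} We show that $B^{-1/2}_{\infty,q}$ is not admissible for $q>2$. By embedding, this excludes all cases with $s<-\frac12$, and those with $s=-\frac12$ and $q>2$. Trivialize the bundle over the chart, and choose $\xi_1,\xi_2\in\mathfrak u(r)$ with $\xi_3=[\xi_1,\xi_2]\ne0$. For a real test function $\zeta$, put
\[
\omega=A_{|X}+\tfrac12\zeta^2\xi_3\,dx^1 .
\]
We can choose $\zeta$ to make $|F_\omega(\partial_1,\partial_2)|$ as large as we like at the origin. Fix $\zeta$, and then a small $\lambda$, with $|\Hol(\omega,c_\lambda)-1|>C_0\lambda^2$. For $R_k=4^kR$, define
\[
u=\zeta\,m^{-1/2}\sum_{k=1}^mR_k^{-1/2}\big(\xi_1\cos R_kx^1+\xi_2\sin R_kx^1\big).
\]
For fixed $m$ we have $u=O(R^{-1/2})$ and $du=O(R^{1/2})$. Hence, uniformly on $X$,
\[
\omega\cdot\exp u=\omega+du-\tfrac12[u,du]+O_m(R^{-1/2}),
\]
where
\[
[u,du]=\frac{\zeta^2}m\sum_{k,l}(R_l/R_k)^{1/2}\cos\big((R_k-R_l)x^1\big)\,\xi_3\,dx^1 .
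\]
The terms with $k=l$ cancel $\omega-A_{|X}$. The others oscillate at frequency at least $R$, and are $O_m(R^{-1/2})$ in $B^{-1/2}_{\infty,q}$. Up to terms that tend to zero, $du$ consists of $m$ lacunary pieces, each of norm $O(m^{-1/2})$. Thus
\[
\limsup_{R\to\infty}\|\omega\cdot\exp u-A_{|X}\|_{B^{-1/2}_{\infty,q}}\le Cm^{1/q-1/2}.
\]
So there is a sequence $\gamma_j\to0$ with every $A_{|X}+\gamma_j$ gauge equivalent to $\omega$. Lemma \ref{lem:hol}, with $\lambda_j=\lambda$, rules out \eqref{eq:adm}.

\emph{Concentration.} It remains to exclude $-\frac12\le s<\frac np-1$. Let $\eta=\zeta(|x|)(x^1dx^2-x^2dx^1)\xi$, where $\zeta$ is a cutoff equal to $1$ on $[0,1]$ and $\exp(2\pi\xi)\ne1$. Let $\gamma_j$ have coefficients $\lambda_j^{-1}\eta_i(x/\lambda_j)$, with $\lambda_j\to0$. The coefficients have mean zero, so scaling gives
\[
\|\gamma_j\|_{B^s_{p,1}}\le C\lambda_j^{n/p-1-s}\longrightarrow0 .
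\]
This norm dominates those of $B^s_{p,q}$ and $H^{s,p}$. The boundary curvature is $O(\lambda_j^{-2})$, and the holonomy around $c_{\lambda_j}$ tends to $\exp(-2\pi\xi)\ne1$. Lemma \ref{lem:hol} again rules out \eqref{eq:adm}.
\end{proof}

\subsection{Degenerate connections}

We now allow $\cH\ne0$. Call $b$ a \emph{Jacobi field} if $Jb=0$, and call $u$ a \emph{primitive} of $b$ if $d_Au=b$. Gauge invariance gives $Jd_A=0$ and $d_A^*J=0$, so $d_A^*L=\Delta_Ad_A^*$. By Lemma \ref{lem:lap}, the space
\[
\cK=\{a\in Y^2:La=0\}\supset\cH
\]
consists exactly of the coclosed Jacobi fields in $Y^2$. These are the infinitesimal deformations of $A$ modulo gauge.

We need unique continuation modulo gauge. The proof uses a frequency function, in the manner of \cite{GaL}.

\begin{lem}\label{lem:ucp}
\begin{enumerate}
\item A germ of a primitive of a smooth Jacobi field $b$ continues uniquely, as a primitive, along every path in the domain of $b$.
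\item A polyhomogeneous Jacobi field $b=o(\rho^{n-1})$ near $X$ has a primitive $u=O(\rho^{n-1})$ on a collar.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), uniqueness holds because $d_Au=b$ is an ordinary differential equation along each path. For existence, it suffices to extend the germ to any geodesic polar coordinate ball about its centre, inside the domain. Extend $u$ by solving the equation along the rays. In (2), put $u=\int_0^\rho b(\partial_\rho)$. In both cases replace $b$ by $b-d_Au$. We must show that this form vanishes.

It is now a family $b(t)$ of $1$-forms on a closed manifold, namely a sphere or $X$. The tangential part of $Jb=0$ says that, for every fixed form $\theta$,
\begin{equation}\label{eq:ode}
\big(t^{-m}\langle b',\theta\rangle_t\big)'=t^{-m}\big(\langle d_tb,d_t\theta\rangle_t+\langle R_tb,\theta\rangle_t\big).
\end{equation}
The $L^2$ products, the covariant differentials $d_t$ and the bundle maps $R_t$ are smooth up to $t=0$. In (1), $m=0$ and $t$ is the radius minus a small constant. In (2), $t=\rho$ and $m=n-3$, and the products include the weight $\kappa^{3-n}$.

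In both cases $b$ vanishes to infinite order at $t=0$. This is clear in (1). In (2), $b(t)=o(t^{n-2})$, whereas a leading term $t^s\log^kt$ would require $s(s-1-m)=0$.

Put $H=\|b\|_t^2$, $E_1=\|b'\|_t^2$, $E_2=\|d_tb\|_t^2$, and
\[
W=t^{-m}\langle b,b'\rangle_t,\qquad U=\int_0^ts^{-m}(E_1+E_2)\,ds .
\]
Cauchy--Schwarz gives $H\le Ct^{1+m}U$. From \eqref{eq:ode},
\begin{align*}
W'&=t^{-m}\big(E_1+E_2+O(H)\big),\\
\big(t^{1-m}(E_1-E_2)\big)'&=t^{-m}\big((m+1)E_1+(m-1)E_2\big)+O\big(t^{1-m}(E_1+E_2+H)\big).
\end{align*}
Integrating gives $W=(1+O(t^2))U$ and $t^{1-m}(E_1-E_2)\le(m+1+Ct)U$. For small $t$ we deduce
\[
W'\ge2t^{-m}E_1-\big((m+1)/t+C\big)W,\qquad H'=2t^mW+O(H).
\]
Suppose that $b$ does not vanish near $0$. Then $U$, $W$ and $H$ are positive for small $t>0$. Since $t^{2m}W^2\le E_1H$, we get $(\log(t^{m+1}W/H))'\ge-C$. So $t^{m+1}W/H$ is bounded as $t\to0$, and $(\log H)'\le C/t$. This gives $H\ge ct^C$, contradicting infinite order vanishing.

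Thus $b$ vanishes near $0$. The same argument with $m=0$, and the weight absorbed into the products, applies at any later time up to which $b$ vanishes. Hence $b=0$.
\end{proof}

Taking $b=0$ in (1) shows that $\mathfrak z$ is locally constant. Therefore $H^1(\Mb,X;\mathfrak z)=H^1_c(M;\mathfrak z)$. Since the sheaf of smooth sections is fine, this group is
\begin{equation}\label{eq:obs}
\frac{\{c\in C_c^\infty(M;T^*M\otimes\mathfrak{su}(\Eb)):\ c\text{ locally has a primitive}\}}{d_AC_c^\infty(M;\mathfrak{su}(\Eb))}.
\end{equation}
Call $a\in\cK$ \emph{integrable} if there is a curve $\tau a+o(\tau)$ in $\cS$. Let $\cK^\infty\subset\cK$ be the subspace of elements with smooth boundary value.

\begin{thm}\label{thm:deg}
\begin{enumerate}
\item Suppose that $H^1(\Mb,X;\mathfrak z)=0$. Then, near $0$, $\cS$ is a real analytic submanifold of $\cD$ with tangent space $\cK$. The boundary map $\cS\to\cB$ is Fredholm of index $\dim H^1(\Mb,X;\mathbb R)$. For small $\gamma\in\cB$ there is $a(\gamma)\in\cS$, analytic in $\gamma$, with $a(0)=0$ and $a(\gamma)_{|X}-\gamma\in N\cH$.
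\item Suppose that $H^1(\Mb,X;\mathfrak z)\ne0$. Then every subspace of finite codimension in $\cK^\infty$ contains an element that is not integrable.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The equation splits according to $\mathfrak u(\Eb)=i\mathbb R\oplus\mathfrak{su}(\Eb)$, and its central part is linear. The central part of $\cH$ consists of the $L^2$ harmonic $1$-forms, and is isomorphic to $H^1(\Mb,X;\mathbb R)$ by \cite{MazH}. These forms are closed, so their leading terms show that $N$ vanishes on them.

Let $b\in\cH$ be trace-free with $Nb=0$. By Lemma \ref{lem:ucp}, $b$ has a decaying primitive on a collar, and local primitives everywhere. Since \eqref{eq:obs} vanishes, $b=d_Au$ globally, with $u\to0$ at $X$. Then $\Delta_Au=d_A^*b=0$, so $u=0$ by the maximum principle. Thus $N$ is injective on the trace-free part of $\cH$.

It follows that, for each trace-free $f\in Z$, some $\gamma$ satisfies \eqref{eq:range}. So the trace-free part of $L:\cD\to Z$ has a bounded right inverse, and the implicit function theorem gives the manifold structure. By Proposition \ref{prop:lin}, the boundary map $\cK\to\cB$ has kernel $\cH$ and range $(N\cH)^\perp$. Its index is $\dim\ker(N|_\cH)=\dim H^1(\Mb,X;\mathbb R)$. Its composition with $\cB\to\cB/N\cH$ is onto, which gives the last assertion.

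(2) Let $c$ represent a nonzero class in \eqref{eq:obs}, so that $Jc=0$. Expand
\[
d_{A+a}^*F_{A+a}=Ja+q(a,a)+\text{cubic terms},
\]
with $q$ symmetric and bilinear. Pairing this with $c$ along a curve in $\cS$ shows that $\int\langle q(a,a),c\rangle=0$ for integrable $a$.

Suppose that this quadratic form vanishes on a subspace of finite codimension in $\cK^\infty$. Then its radical $\mathcal R$ also has finite codimension. Fix $a\in\mathcal R$ and put $f=2q(a,c)\in C_c^\infty$. The third variation of the Yang--Mills energy is symmetric, so $f$ is orthogonal to $\cK^\infty$. Differentiating the gauge covariance of the equation gives
\[
J[a,u]+2q(a,d_Au)=[Ja,u]=0 .
\]
Hence $f=-J[a,u]$ for each local primitive $u$ of $c$. In particular $d_A^*f=0$.

Since $f\perp\cH$, there is $v\in\cD$ with $Lv=f$ and $v_{|X}=0$. The form $v=G(f+Vv)$ is polyhomogeneous and lies in $\cT$. Lemma \ref{lem:lap} gives $d_A^*v=0$, so $Jv=f$. By \eqref{eq:gf}, $Nv$ is orthogonal to the boundary values of $\cK^\infty$, which are all the smooth forms orthogonal to $N\cH$. After subtracting an element of $\cH$, we therefore have $Nv=0$. By Lemma \ref{lem:ucp}(2), $v$ has a primitive on a collar. We take this collar disjoint from the support of $c$.

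Continue the primitive $u=0$ of $c$ from a point of the collar. Along some path ending in the collar it must become a nonzero parallel section $z$ of $\mathfrak{su}(\Eb)$; otherwise $c$ would have a compactly supported primitive. Along this path $v+[a,u]$ is a Jacobi field, and it has a primitive at the start. By Lemma \ref{lem:ucp}(1), it has one at the end. Consequently
\[
[a,z]=d_Aw\quad\text{on }\Omega\times(0,t_0)
\]
for some $w$, where $\Omega\subset X$ is a small coordinate ball. Neither $\Omega$ nor $z$ depends on $a$.

Let $\gamma=a_{|X}$. The form $a=\cP\gamma+GVa$ is continuous on $\Mb$, so $w$ extends continuously to $\Omega$. There it satisfies $d_{A_{|X}}w=[\gamma,z]$. Shrinking $\Omega$, choose a section $\xi$ with $[\xi,z]$ nowhere zero. Consider the forms $\gamma=\zeta\xi\,dx^1$, with $\zeta$ a test function on a smaller concentric ball $\Omega'$. Since $\mathcal R$ has finite codimension, an infinite-dimensional space of these forms occurs. For each of them, $w$ is parallel on the connected set $\Omega\setminus\overline{\Omega'}$, and along all $x^2$-lines. So $w$, and hence $\zeta$, is determined by the value of $w$ at one point. This is a contradiction.
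\end{proof}

We can now say exactly how much nondegeneracy is needed for a differentiable solution map.

\begin{cor}\label{cor:iff}
The following are equivalent, for boundary data in $\cB$ or in any $C^{k,\alpha}$.
\begin{enumerate}
\item $L$ has no $L^2$ kernel on trace-free forms.
\item For small $\gamma$ there are Yang--Mills connections $B(\gamma)\in\cA$ with boundary value $A_{|X}+\gamma$, such that $B(0)=A$ and $B$ is differentiable at $0$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1). The proof of Theorem \ref{thm:main} solves the trace-free problem. The central problem is linear, and is solvable by \eqref{eq:range} because $N\cH=0$.

Assume (2). By Proposition \ref{prop:slice} we may suppose that $B(\gamma)-A\in\cS$. The equation $La=-Q(a)$ then makes this map differentiable at $0$ in $\cD$. Its derivative takes values in $\cK$ and is a right inverse of the boundary map. This forces $N\cH=0$. The image of the smooth forms is a complement of $\cH$ in $\cK^\infty$ consisting of integrable elements. So $H^1(\Mb,X;\mathfrak z)=0$ by Theorem \ref{thm:deg}(2). As shown in the proof of Theorem \ref{thm:deg}(1), $N$ is then injective on the trace-free part of $\cH$, which must therefore vanish.
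\end{proof}

For the trivial connection, $\cH\cong H^1(\Mb,X;\mathbb R)\otimes\mathfrak u(r)$ by \cite{MazH}. This gives the corollary in the introduction.

\begin{thebibliography}{99}
\bibitem{And} M.~T. Anderson, \emph{On the structure of conformally compact Einstein metrics}, arXiv:math/0402198.
\bibitem{AMM} J.~Arms, J.~Marsden, V.~Moncrief, \emph{The structure of the space of solutions of Einstein's equations II}, Ann. Physics 144 (1982).
\bibitem{BK} Y.~Berchenko-Kogan, \emph{Yang--Mills replacement}, arXiv:1608.06933.
\bibitem{Biq} O.~Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).
\bibitem{Che} I.~Chevyrev, \emph{Norm inflation for a non-linear heat equation with Gaussian initial conditions}, arXiv:2205.14350.
\bibitem{dL} L.~L. de Lima, \emph{Einstein--Yang--Mills fields in conformally compact manifolds}, arXiv:2304.05373.
\bibitem{GaL} N.~Garofalo, F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986).
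\bibitem{GLWZ} A.~R. Gover, E.~Latini, A.~Waldron, Y.~Zhang, \emph{Conformally compact and higher conformal Yang--Mills equations}, arXiv:2311.11458.
\bibitem{GL} C.~R. Graham, J.~M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. 87 (1991).
\bibitem{HMV} K.~Hansson, V.~G. Maz'ya, I.~E. Verbitsky, \emph{Criteria of solvability for multidimensional Riccati equations}, Ark. Mat. 37 (1999).
\bibitem{Hin} P.~Hintz, \emph{Elliptic parametrices in the 0-calculus of Mazzeo and Melrose}, arXiv:2112.08130.
\bibitem{KT} H.~Koch, D.~Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. 157 (2001).
\bibitem{Lee} J.~M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. 183 (2006).
\bibitem{Lyo} T.~Lyons, \emph{On the non-existence of path integrals}, Proc. Roy. Soc. London A 432 (1991).
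\bibitem{Mar} A.~Marini, \emph{Dirichlet and Neumann boundary value problems for Yang--Mills connections}, Comm. Pure Appl. Math. 45 (1992).
\bibitem{MV95} V.~G. Maz'ya, I.~E. Verbitsky, \emph{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. 33 (1995).
\bibitem{MV02} V.~G. Maz'ya, I.~E. Verbitsky, \emph{The Schr\"odinger operator on the energy space: boundedness and compactness criteria}, Acta Math. 188 (2002).
\bibitem{MV04} V.~G. Maz'ya, I.~E. Verbitsky, \emph{The form boundedness criterion for the relativistic Schr\"odinger operator}, Ann. Inst. Fourier 54 (2004).
\bibitem{MazH} R.~Mazzeo, \emph{The Hodge cohomology of a conformally compact metric}, J. Differential Geom. 28 (1988).
\bibitem{MazE} R.~Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations 16 (1991).
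\bibitem{Usu} M.~Usula, \emph{Yang--Mills connections on conformally compact manifolds}, arXiv:2006.12315.
\bibitem{Wit} E.~Witten, \emph{Anti de Sitter space and holography}, Adv. Theor. Math. Phys. 2 (1998).
\end{thebibliography}

\end{document}
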